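\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Phase transition in $O_2$ by moments]{Phase transition in $O_2$ by the method of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{sec1}

Let $V_0,V_1$ be the isometries generating the Cuntz algebra $O_2$, so that
$V_0V_0^*+V_1V_1^*=1$, \cite{C}. For a finite word $u=i_1i_2\cdots i_n$ in the
letters $0,1$ we write $V_u=V_{i_1}V_{i_2}\cdots V_{i_n}$, with
$V_\emptyset=1$. The elements $V_uV_v^*$ span a dense subspace of $O_2$, and we
regard $C(\{0,1\}^{\mathbb N})$ as a subalgebra by identifying $V_uV_u^*$ with
the characteristic function of the sequences beginning with $u$. Each real
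function $F\in C(\{0,1\}^{\mathbb N})$ then determines a continuous
one-parameter group $\sigma^F$ of automorphisms by
$$
\sigma^F_t(V_j)=e^{itF}V_j, \quad j=0,1.
$$
This action has exactly one KMS state when $F=1$, by Olesen and Pedersen,
\cite{OP}, and more generally when $F$ is strictly positive and H\"older
continuous, by Exel, \cite{E}. Thomsen showed in \cite{Th2} that a phase
transition occurs for a potential of the kind studied by Hofbauer, \cite{H}:
set $F(x)=1/k$ when the first $0$ of $x$ is in position $k$, and $F(x)=0$ when
$x$ contains no $0$. We fix this $F$ and put
$$
s_k=1+\frac12+\cdots+\frac1k, \qquad q(\beta)=\sum_{k=1}^{\infty}e^{-\beta s_k}.
$$
As $\log k<s_k\leq 1+\log k$, the function $q$ is infinite for $\beta\leq 1$,
and on $(1,\infty)$ it decreases strictly and continuously from $\infty$ to
$0$. Let $\beta_0$ be the solution of $q(\beta_0)=1$. The purpose of this note
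is to give a short and elementary proof of the main theorem of \cite{Th2}.

\begin{thm}[Thomsen]\label{MAIN1}
The set of $\beta$-KMS states for $\sigma^F$ is empty if $\beta<\beta_0$, and
is a single point if $\beta=\beta_0$. If $\beta>\beta_0$ it is affinely
homeomorphic to the simplex of Borel probability measures on the circle
$\mathbb T$.
\end{thm}

We obtain the three cases from one statement. Sets of states and of measures
carry the weak* topology.

\begin{thm}\label{MAIN2}
For every $\beta\in\mathbb R$ the formula
\begin{equation}\label{moments}
\int_{\mathbb T}z^n\,d\mu_\phi(z)=\phi(V_1^n), \quad n\geq 1,
\end{equation}
defines an affine homeomorphism $\phi\mapsto\mu_\phi$ from the $\beta$-KMS
states for $\sigma^F$ onto the positive Borel measures on $\mathbb T$ of total
mass $1-q(\beta)$.
\end{thm}

There is no such measure when $\beta<\beta_0$, there is only the zero measure
when $\beta=\beta_0$, and for $\beta>\beta_0$ we can divide by $1-q(\beta)>0$.
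So Theorem \ref{MAIN1} follows from Theorem \ref{MAIN2}.

In \cite{Th2} the algebra $O_2$ is realized as a groupoid $C^*$-algebra. Its
extremal KMS states are listed by means of Neshveyev's theorem, \cite{N}, which
rests on Renault's disintegration theorem, and of an extremality criterion from
\cite{Th1}. The list is then evaluated by a study of conformal measures. Here
these steps are replaced by two computations with the generators, Lemmas
\ref{measure} and \ref{unique}. Apart from elementary facts we use only
Herglotz's theorem on positive definite sequences.

Several ingredients come from earlier work. The Gibbs states in Lemma
\ref{gibbs} and the passage to the limit at $\beta_0$ are Thomsen's, and the
case $x=1$ of (\ref{key}) is his argument for excluding $\beta<\beta_0$. The
isometries $S_k$ below generate the standard copy of $O_\infty$ in $O_2$, and
the corresponding splitting of words into blocks is the renewal structure
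exploited in \cite{H} and \cite{Th2}. Compressing a KMS state by a defect
projection is familiar from the theory of finite type states of Exel and Laca,
\cite{EL}, and Laca and Neshveyev, \cite{LN}; see \cite{LNY} for a recent
general version. Laca and Raeburn, \cite{LR}, reduce the KMS states of a
different algebra to the moments of one isometry. The factor types of the
extremal states, which are the subject of a second theorem in \cite{Th2}, are
not considered here.

\section{KMS-states and the moments of an isometry}\label{sec2}

Write $\sigma=\sigma^F$. Recall, e.g.\ from \cite{BR}, that a state $\phi$ is
$\beta$-KMS when
\begin{equation}\label{KMS}
\phi(ab)=\phi\left(b\,\sigma_{i\beta}(a)\right)
\end{equation}
for all $b\in O_2$ and all $a$ that are entire analytic for $\sigma$. These
states form a compact convex set.

Set $S_k=V_1^{k-1}V_0$ for $k\geq 1$. These are isometries with mutually
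orthogonal ranges, and
$$
V_1S_k=S_{k+1}, \qquad F=\sum_{k=1}^{\infty}\frac1k\,S_kS_k^*,
$$
with convergence in norm. Thus $e^{itF}S_k=e^{it/k}S_k$, and since
$\sigma_t(S_{k+1})=e^{itF}V_1\sigma_t(S_k)$, induction gives
$\sigma_t(S_k)=e^{its_k}S_k$.

Let $W$ be the set of words that do not end with $1$, the empty word included.
Each $w\in W$ is in a unique way a concatenation of blocks
$1^{k_1-1}0,\dots,1^{k_r-1}0$ with $r\geq 0$. Then $V_w=S_{k_1}\cdots S_{k_r}$,
and hence
$$
\sigma_t(V_w)=e^{itE(w)}V_w, \qquad \text{where } E(w)=s_{k_1}+\cdots+s_{k_r}.
$$
Consequently every $\beta$-KMS state $\phi$ satisfies
\begin{equation}\label{move}
\phi(V_wb)=e^{-\beta E(w)}\phi(bV_w), \qquad w\in W,\ b\in O_2 .
\end{equation}

Herglotz's theorem, \cite[Section I.7]{K}, says the following. If
$(m_n)_{n\in\mathbb Z}$ is a sequence such that
$\sum_{j,l\geq 0}\overline{c_j}c_l\,m_{l-j}\geq 0$ for all finitely supported
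complex sequences $(c_j)$, then there is a unique finite positive Borel measure
$\mu$ on $\mathbb T$ with $m_n=\int z^n\,d\mu$ for all $n\in\mathbb Z$.

\begin{lemma}\label{measure}
Let $\phi$ be a $\beta$-KMS state. Then $q(\beta)\leq 1$, and there is a unique
positive measure $\mu_\phi$ of total mass $1-q(\beta)$ satisfying
(\ref{moments}).
\end{lemma}

\begin{proof}
The projection $P=1-\sum_{k=1}^NS_kS_k^*$ is fixed by $\sigma$. For
$x\in O_2$, it follows from (\ref{KMS}) and (\ref{move}) that
$$
0\leq\phi(Px^*xP)=\phi(Px^*x)
=\phi(x^*x)-\sum_{k=1}^Ne^{-\beta s_k}\phi\left(S_k^*x^*xS_k\right).
$$
Take $x$ to be a finite sum $\sum_{j\geq 0}c_jV_1^j$. Then
$xS_k=\sum_jc_jS_{k+j}$, so $S_k^*x^*xS_k=\sum_j|c_j|^2\,1$ for every $k$.
Letting $N\to\infty$ we get
\begin{equation}\label{key}
\phi(x^*x)\ \geq\ q(\beta)\sum_j|c_j|^2 .
\end{equation}
The choice $x=1$ shows that $q(\beta)\leq 1$. Put $m_0=1-q(\beta)$, and
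$m_n=\overline{m_{-n}}=\phi(V_1^n)$ for $n\geq 1$. Since $V_1$ is an isometry,
(\ref{key}) reads $\sum_{j,l}\overline{c_j}c_l\,m_{l-j}\geq 0$, and Herglotz's
theorem applies.
\end{proof}

\begin{lemma}\label{unique}
Two $\beta$-KMS states that agree on all powers of $V_1$ are equal.
\end{lemma}

\begin{proof}
Their difference $\eta$ is a hermitian functional which satisfies (\ref{move})
and vanishes on $V_1^n$ for all $n\geq 0$. Note that $\beta>0$ by Lemma
\ref{measure}.

First, $\eta(V_y)=0$ for every word $y$. Indeed, if $y$ is not of the form
$1^n$, then $y=w1^n$ with $w\in W$ non-empty and $n\geq 0$. The word $w'=1^nw$
is also a non-empty element of $W$, and (\ref{move}) gives
$$
\eta(V_y)=e^{-\beta E(w)}\eta(V_{w'}), \qquad
\eta(V_{w'})=e^{-\beta E(w')}\eta(V_{w'}).
$$
As $\beta E(w')>0$, both $\eta(V_{w'})$ and $\eta(V_y)$ are zero.

Next, for any words $u,v$ the product $V_v^*V_u$ equals $0$, $V_y$ or $V_y^*$
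for some word $y$. Therefore
$$
\eta(V_uV_v^*)=e^{-\beta E(u)}\eta(V_v^*V_u)=0
$$
when $u\in W$. By taking adjoints, $\eta(V_uV_v^*)=0$ also when $v\in W$.

It remains to consider two words that both end with $1$. The Cuntz relation
gives $V_{u1}V_{v1}^*=V_uV_v^*-V_{u0}V_{v0}^*$, and $u0\in W$. Hence
$\eta(V_{u1}V_{v1}^*)=\eta(V_uV_v^*)$, and by induction on the length $\eta$
vanishes on every $V_uV_v^*$. Thus $\eta=0$.
\end{proof}

\section{Proof of the main result}\label{sec3}

We need one KMS state for each point of the circle. Let $\delta_\lambda$ denote
the Dirac measure at $\lambda\in\mathbb T$.

\begin{lemma}\label{gibbs}
For $\beta\geq\beta_0$ and $\lambda\in\mathbb T$ there is a $\beta$-KMS state
$\phi$ with $\mu_\phi=(1-q(\beta))\delta_\lambda$.
\end{lemma}

\begin{proof}
Assume first that $\beta>\beta_0$, so that $q=q(\beta)<1$. On $l^2(W)$, with
its standard basis $(e_w)$, define
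$$
\pi(V_j)e_w=e_{jw}\ \text{ when } jw\in W, \qquad
\pi(V_1)e_\emptyset=\lambda e_\emptyset .
$$
This covers all cases and gives two isometries with complementary ranges, hence
a representation $\pi$ of $O_2$. Observe that $\pi(V_w)e_\emptyset=e_w$ for
$w\in W$, and that $\pi(F)e_\emptyset=0$ because $e_\emptyset$ is orthogonal to
the range of each $\pi(S_k)$.

Define unitaries $U_t$ by
$U_te_w=e^{itE(w)}e_w=\pi(\sigma_t(V_w))e_\emptyset$. When $jw\in W$,
$$
\pi(\sigma_t(V_j))U_te_w=\pi(\sigma_t(V_{jw}))e_\emptyset=U_t\pi(V_j)e_w ,
$$
and in the remaining case, $j=1$ and $w=\emptyset$, both outer terms equal
$\lambda e_\emptyset$. So $\pi(\sigma_t(a))=U_t\pi(a)U_t^*$ for all $a\in O_2$.

Let $\rho$ be the positive diagonal operator with
$\rho e_w=(1-q)e^{-\beta E(w)}e_w$. The words with $r$ blocks contribute
$(1-q)q^r$ to its trace, so $\Tr\rho=1$ and $\phi(a)=\Tr(\rho\,\pi(a))$ is a
state. For an entire analytic $a$ the identity
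$$
\langle\pi(\sigma_z(a))e_w,e_v\rangle
=e^{iz(E(v)-E(w))}\langle\pi(a)e_w,e_v\rangle
$$
holds for real $z$ and hence for all $z$. At $z=i\beta$ it says that
$\rho\,\pi(a)=\pi(\sigma_{i\beta}(a))\rho$, and (\ref{KMS}) follows from the
cyclicity of the trace. For $n\geq 1$ the only non-zero diagonal entry of
$\pi(V_1^n)$ is $\lambda^n$, at $e_\emptyset$. Thus
$\phi(V_1^n)=(1-q)\lambda^n$, which means that $\mu_\phi=(1-q)\delta_\lambda$.

Finally, choose $\beta_n\downarrow\beta_0$ and a $\beta_n$-KMS state for each
$n$. Any weak* limit point $\phi$ of these states is $\beta_0$-KMS, since
$\sigma_{i\beta_n}(a)\to\sigma_{i\beta_0}(a)$ in norm for entire analytic $a$.
Its measure has mass $1-q(\beta_0)=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN2}]
For $\beta<\beta_0$ both sets are empty, by Lemma \ref{measure}. Let
$\beta\geq\beta_0$. The map $\phi\mapsto\mu_\phi$ is well defined by Lemma
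\ref{measure} and injective by Lemma \ref{unique}. It is affine and continuous,
because this is true of each moment of $\mu_\phi$ and the trigonometric
polynomials are dense in $C(\mathbb T)$. Its image is therefore compact and
convex, and by Lemma \ref{gibbs} it contains $(1-q(\beta))\delta_\lambda$ for
every $\lambda$. The convex combinations of these measures are dense among the
positive measures of mass $1-q(\beta)$, so the map is onto. A continuous
bijection between compact Hausdorff spaces is a homeomorphism.
\end{proof}

\begin{remark}
Theorem \ref{MAIN2} holds, with the same proof, for $F=\sum_ka_kS_kS_k^*$ and
$s_k=a_1+\cdots+a_k$, where $(a_k)$ is any real sequence tending to $0$. The
conditions on $\beta$ are then read as the corresponding conditions on
$q(\beta)$. Indeed, $q(\beta)\leq 1$ forces $\beta s_k>0$ for all $k$. This
gives the inequality $\beta E(w')>0$ used in Lemma \ref{unique}. It also gives
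$q(r\beta)<1$ for $r>1$, which allows the limit argument in Lemma \ref{gibbs}
when $q(\beta)=1$.
\end{remark}

\end{document}
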